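\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thh}{Theorem}[section]
\newtheorem{df}[thh]{Definition}
\newtheorem{lem}[thh]{Lemma}
\newtheorem{prop}[thh]{Proposition}
\newtheorem*{divlem}{Division lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\CN}{\mathbb C^n}
\newcommand{\CQ}{\mathbb C^q}
\newcommand{\CP}{(\mathbb C^p,+)}
\newcommand{\TF}{\mathcal T^1(F)}
\newcommand{\OF}{\omega_F}
\newcommand{\D}{\mathcal D}
\newcommand{\der}{\partial}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of Bonnet's theorem on relative exactness modulo a polynomial map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F=(f_1,\dots,f_q)$ be a quasi-fibered polynomial map on $\CN$. By a theorem of Bonnet, a polynomial 1-form with no periods on the generic fibres of $F$ equals $dR+\sum a_idf_i$ for some polynomials $R,a_i$. We give a short proof of this theorem, including the weakly quasi-fibered case. A rational primitive is read off from a single fibre, and its poles are removed by examining a single prime ideal. We also recover Bonnet's triviality criterion for $\CP$-actions.
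\end{abstract}

\section{Introduction}

Fix integers $n>q$ and a dominating polynomial map $F=(f_1,\dots,f_q):\CN\to\CQ$. Throughout the paper we write
$$
A=\CC[f_1,\dots,f_q]\subset B=\CC[x_1,\dots,x_n],\qquad \Omega=df_1\wedge\dots\wedge df_q .
$$
We identify $A$ with the coordinate ring of $\CQ$. Its fraction field is $K$, and $B_K$ is the ring of fractions $R/P$ with $R\in B$ and $0\neq P\in A$.

We keep the terminology of \cite{Bo}. A polynomial 1-form is {\em TR-exact} if, over some dense Zariski open set $U\subset\CQ$, the fibres of $F$ are non-empty and non-critical, and the form integrates to zero on all their loops. It is {\em AR-exact} if it equals $dR+\sum a_idf_i$ with $R,a_i\in B$. The TR-exact forms modulo the AR-exact ones make up the $A$-module $\TF$.

For functions of two variables, the comparison of these notions goes back to Ilyashenko \cite{Il}. Gavrilov \cite{Ga} showed that they agree when all fibres are reduced and connected, and Bonnet and Dimca \cite{BD} studied the torsion that appears otherwise. In arbitrary dimension, Bonnet introduced the following conditions. A {\em blowing-down} is an irreducible hypersurface of $\CN$ whose image has codimension at least 2.

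\begin{df}
The map $F$ is weakly quasi-fibered if:
\begin{itemize}
\item it has no blowing-downs,
\item its fibres are connected outside a set of codimension $\geq2$ in $\CQ$,
\item its fibres are non-empty outside a set of codimension $\geq3$ in $\CQ$.
\end{itemize}
It is quasi-fibered if the last two conditions hold and its singular set has codimension $\geq 2$ in $\CN$.
\end{df}

Our aim is a simpler proof of the main theorem of \cite{Bo}.

\begin{thh}[Bonnet]\label{main}
If $F$ is weakly quasi-fibered and $\omega$ is TR-exact, there is a polynomial $R$ with $(\omega-dR)\wedge\Omega=0$. If $F$ is quasi-fibered, then $\TF=0$.
\end{thh}

The statement in \cite{Bo} also asks $F$ to be primitive, which follows from the other hypotheses. We begin by finding a primitive with a denominator in $A$. This takes the place of Bonnet's result that $\TF$ is a torsion module.

\begin{prop}\label{generic}
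Let $F$ be any dominating map. For every TR-exact form $\omega$, there exists $g\in B_K$ with $(\omega-dg)\wedge\Omega=0$.
\end{prop}

A division lemma then shows that $g\in B+K$. This two-step plan is that of \cite{Bo}, the only earlier proof known to us for arbitrary $q$. From that paper we also take the use of Grothendieck's theorem, the factorisation lemma, and the device of an extremal ratio of multiplicities in Section \ref{one}. No result of \cite{Bo} is assumed. The simplification comes from three changes.
\begin{itemize}
\item The main one is to consider a counterexample to the division lemma whose ideal of denominators is prime. Bonnet has to prove that $(P,Q)B\cap A=(P,Q)A$ for ideals $(P,Q)$ that need not be radical. He does so through a freeness theorem for power series rings, a study of fibre dimensions, descent from completions and a depth argument. We only meet an ideal $(P,Q)$ that is prime after localisation, so membership can be tested by evaluating at points.
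\item Proposition \ref{generic} is obtained by a substitution from one fibre. There is no gluing of uncountably many fibres and no induction on the variables.
\item One residue computation replaces the case-by-case Jacobian congruences of \cite[\S5.1]{Bo}.
\end{itemize}
Generic points in the sense of Weil and the primality of maximal annihilators are of course classical tools.

The same division lemma gives the application to group actions. Let $\varphi$ be an algebraic $\CP$-action on $\CN$, generated by commuting locally nilpotent derivations $\der_1,\dots,\der_p$. It satisfies {\em condition $(H)$} if its invariants form a polynomial ring $A=\CC[f_1,\dots,f_q]$ with $q=n-p$. In that case put
$$
[\D](R_1,\dots,R_p)=\det(\der_iR_j),\qquad J(R_1,\dots,R_p)=\det(dR_1,\dots,dR_p,df_1,\dots,df_q).
$$

\begin{thh}[Bonnet]\label{triv}
Suppose that $\varphi$ satisfies $(H)$, that $[\D]=E\times J$ with $E$ constant, and that $F$ is quasi-fibered. Then, in suitable polynomial coordinates, $\varphi$ is the translation action on the first $p$ coordinates.
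\end{thh}

\section{Proof of Proposition \ref{generic}}

We use Grothendieck's comparison theorem \cite{Gr}: on a smooth complex affine variety, the complex of regular differential forms computes the singular cohomology with complex coefficients. In particular, a regular 1-form whose integrals along all loops vanish is the differential of a regular function.

Let $k\subset\CC$ be a countable field containing the coefficients of $F$, of $\omega$, and of a non-zero polynomial vanishing outside $U$. Choose $y_1,\dots,y_q\in\CC$ algebraically independent over $k$. Then $y=(y_1,\dots,y_q)$ lies in $U$, so there is $R\in B$ such that $\omega-dR$ pulls back to zero on $F^{-1}(y)$. Hence the coefficients of $(\omega-dR)\wedge\Omega$ vanish on this fibre. As the fibre is non-critical, its ideal is generated by the $f_i-y_i$. We obtain polynomial forms $\eta_i$ with
\begin{equation}\label{fibre}
(\omega-dR)\wedge\Omega=\sum_i(f_i-y_i)\,\eta_i .
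\end{equation}
After applying a $k(y)$-linear projection $\CC\to k(y)$ to all scalar coefficients, we may suppose that $R$ and the $\eta_i$ are defined over $k(y)$.

Since the $f_i$ are algebraically independent, there is a $k[x]$-algebra homomorphism $\sigma:k(y)[x]\to B_K$ sending $y_i$ to $f_i$. Apply it to the coefficients of the forms in (\ref{fibre}). It fixes $\omega$ and $\Omega$ and kills the right-hand side. Put $g=\sigma(R)$. By the chain rule, $dg-\sigma(dR)$ is a combination of the $df_i$. Thus $(\omega-dg)\wedge\Omega=0$. \qed

\section{Blowing-downs and factorisation}

In this section $F$ is weakly quasi-fibered. For $P\in A$, the zero set $V(P)$ is taken in $\CQ$.

\begin{lem}\label{coprime}
Coprime elements of $A$ are coprime in $B$. Consequently $B\cap K=A$. Moreover, if $P$ is irreducible in $A$ and $h$ is an irreducible factor of $P$ in $B$, then $hB\cap A=PA$, that is, $V(h)$ dominates $V(P)$.
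\end{lem}

\begin{proof}
Let $u,v$ be coprime in $A$. A common irreducible factor in $B$ would define a hypersurface mapped into $V(u,v)$, hence a blowing-down. If in addition $u/v\in B$, then $v$ is a unit of $B$, so it is constant. Finally, an element of $A\setminus PA$ is coprime to $P$, so it is not divisible by $h$.
\end{proof}

\begin{lem}\label{factor}
Let $Y$ be $\CQ$ or an irreducible hypersurface of $\CQ$. Suppose that the restriction of $L\in B$ to each irreducible component of $F^{-1}(Y)$ is algebraic over $\CC(Y)$. Then $vL-u$ vanishes on $F^{-1}(Y)$ for some $u,v\in A$ with $v|_Y\neq0$.
\end{lem}

\begin{proof}
All the components dominate $Y$, by Lemma \ref{coprime}. The algebraic equations of $L$ show that it takes finitely many values on $F^{-1}(y)$ for generic $y\in Y$. This fibre is connected, so there is only one value.

Let $X$ be one component, and let $Z$ be the closure of $(F,L)(X)$ in $Y\times\CC$. The image $(F,L)(X)$ contains a dense open subset of $Z$, whose complement has dimension less than $\dim Z=\dim Y$. So the generic fibres of $Z\to Y$ are single points, and $Z\to Y$ is birational because the characteristic is zero. Thus $vL=u$ on $X$, with $u,v$ as in the statement. Every generic fibre over $Y$ meets $X$, so the equality holds on all of them, and their union is dense in $F^{-1}(Y)$.
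\end{proof}

\section{The division lemma}

Let $\OF$ be the quotient of $\Omega$ by the greatest common divisor of its coefficients. We call $g\in B_K$ {\em admissible} if $dg\wedge\OF$ has polynomial coefficients. Then $vg+\alpha$ is admissible for all $v\in A$ and $\alpha\in K$, because $d(vg+\alpha)\wedge\OF=v\,dg\wedge\OF$. The following is the case of Bonnet's division lemma that both theorems require.

\begin{divlem}
If $F$ is weakly quasi-fibered, every admissible function lies in $B+K$.
\end{divlem}

\subsection{A residue computation}

Let $F$ be weakly quasi-fibered. For $h$ irreducible in $B$, we write $\ord_h$ for the order of vanishing along $V(h)$. The order of a form is the least order of its coefficients.

\begin{lem}\label{residue}
Let $P$ be irreducible in $A$, and let $g\ne0$ be admissible. Suppose that $L=P^ag^b$ lies in $B$, where $a,b\geq1$. Then there are $u\in A$ and $v\in A\setminus PA$ such that every irreducible factor of $P$ in $B$ divides $vL-u$.
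\end{lem}

\begin{proof}
Number the $f_i$ so that $P$ involves $f_1$. Put $\eta=df_2\wedge\dots\wedge df_q$, with $\eta=1$ if $q=1$. Let $h$ be an irreducible factor of $P$, write $P=h^mW$ with $h\nmid W$, and consider
$$
\theta=\frac{dP}{P}\wedge\eta=\Big(m\frac{dh}{h}+\frac{dW}{W}\Big)\wedge\eta .
$$
The first expression shows that $\theta=\rho\,\OF$ for a rational function $\rho$. The second gives $\ord_h\rho\geq-1$, since $\ord_h\OF=0$. Also $\ord_h(L/g)\geq1$, since $(L/g)^b=P^aL^{b-1}$. As $dP\wedge\theta=0$, the form
$$
dL\wedge\theta=b\,(L/g)\,\rho\;dg\wedge\OF
$$
has no pole along $V(h)$. Multiplying by $h$, we see that $dL\wedge dh\wedge\eta$ vanishes at the points of $V(h)$. So $dL\wedge\eta$ pulls back to zero on the smooth part of $V(h)$.

By the Jacobian criterion, $L,f_2,\dots,f_q$ are algebraically dependent on $V(h)$. The functions $f_2,\dots,f_q$ are independent there, because $hB\cap A=PA$ and $P$ involves $f_1$. Hence $L|_{V(h)}$ is algebraic over $\CC(V(P))$ for every $h$, and Lemma \ref{factor} applies with $Y=V(P)$.
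\end{proof}

\subsection{Proof of the division lemma}\label{one}

Suppose that there is a counterexample, that is, an admissible $g\notin B+K$. Its ideal of denominators
$$
\pp=\{v\in A:\ vg\in B+K\}
$$
is non-zero and proper. As $A$ is noetherian, we may choose the counterexample so that $\pp$ is maximal among these ideals. For $v\notin\pp$, the function $vg$ is a counterexample whose ideal contains $\pp$, and therefore equals $\pp$. So $uv\in\pp$ implies $u\in\pp$, and $\pp$ is prime.

\medskip
\noindent{\bf First case: $\pp$ has height 1.} Then $\pp=PA$ with $P$ irreducible. Write $P=\prod h_i^{m_i}$ in $B$, with pairwise coprime irreducible $h_i$. Subtracting an element of $K$ from $g$, we arrange that $Pg\in B$. Take $u,v$ from Lemma \ref{residue} for $L=Pg$, and replace $g$ by $vg-u/P$. This is still a counterexample, since $v\notin\pp$, and now $Pg$ is a polynomial divisible by every $h_i$.

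The pole orders $k_i=-\ord_{h_i}g$ thus satisfy $k_i<m_i$. One of them is positive, because $g\notin B$. Write
$$
\max_i\,\frac{k_i}{m_i}=\frac ab
$$
in lowest terms, so that $1\leq a<b$. The function $L=P^ag^b$ has order $am_i-bk_i\geq0$ along $V(h_i)$, with equality for some $i$. In particular it is a polynomial, and Lemma \ref{residue} provides $u',v'$ for it. By Lemma \ref{coprime}, no $h_i$ divides $v'$, and
$$
h_i\mid L\iff h_i\mid u'\iff P\mid u' .
$$
The last condition does not depend on $i$. Hence $am_i=bk_i$ for all $i$, so $b$ divides every $m_i$, and $P=T^b$ with $T\in B$. Lemma \ref{factor} with $Y=\CQ$ gives $T\in B\cap K=A$. Since $b\ge2$, this contradicts the irreducibility of $P$.

\medskip
\noindent{\bf Second case: $\pp$ has height $\geq2$.} The local ring $A_\pp$ is regular. Let $P,Q$ be two members of a regular system of parameters. Discarding factors that are units of $A_\pp$, we may take them to be irreducible elements of $A$; they are then coprime. Part of a regular system of parameters generates a prime ideal \cite[Theorems 14.2 and 14.3]{Ma}, so
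$$
\qq=(P,Q)A_\pp\cap A
$$
is a prime of height 2.

As $P,Q\in\pp$, we have $Pg=R+\alpha$ and $Qg=S+\beta$ with $R,S\in B$ and $\alpha,\beta\in K$. Then
$$
c=QR-PS=P\beta-Q\alpha
$$
lies in $B\cap K=A$. The first expression shows that $c$ vanishes at every point of $V(\qq)$ whose fibre is non-empty. These points are dense in $V(\qq)$, which has codimension 2. Therefore $c\in\qq$, and $vc=Qr-Ps$ for some $r,s\in A$ and $v\in A\setminus\pp$. This reads
$$
Q\,(vR-r)=P\,(vS-s).
$$
By Lemma \ref{coprime}, $P$ divides $vR-r$ in $B$. Hence
$$
vg=\frac{vR-r}{P}+\frac{r+v\alpha}{P}\in B+K,
$$
which contradicts $v\notin\pp$. \qed

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Let $F$ be weakly quasi-fibered and let $\omega$ be TR-exact. The function $g$ of Proposition \ref{generic} is admissible, since $dg\wedge\OF=\omega\wedge\OF$. By the division lemma, $g=R+\alpha$ with $R\in B$ and $\alpha\in K$. As $d\alpha\wedge\Omega=0$, the form $\omega_0=\omega-dR$ satisfies $\omega_0\wedge\Omega=0$.

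Now let $F$ be quasi-fibered. At a generic point of a blowing-down, $dF$ would have rank $\leq q-2$ on the tangent hyperplane, hence rank $\leq q-1$. The singular set contains no hypersurface, so there are no blowing-downs and the previous paragraph applies. From $\omega_0\wedge\Omega=0$ we get $\omega_0=\sum a_idf_i$ with rational functions $a_i$. The form
$$
a_i\Omega=df_1\wedge\dots\wedge df_{i-1}\wedge\omega_0\wedge df_{i+1}\wedge\dots\wedge df_q
$$
is polynomial, and the coefficients of $\Omega$ have no common factor. So every $a_i$ is a polynomial, and $\omega$ is AR-exact. \qed

\section{Application to $\CP$-actions}

We use the slice theorem \cite[Proposition 1.3.21]{vdE}: if $\der$ is a locally nilpotent derivation of a $\mathbb Q$-algebra $C$ and $\der s=1$, then $C$ is a polynomial ring in $s$ over $\ker\der$. If $C$ is a domain and we only know that $\der\neq0$, there is $s$ with $\der s\neq0=\der^2s$. Inverting $\der s$ shows that $C$ has transcendence degree 1 over $\ker\der$.

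\begin{proof}[Proof of Theorem \ref{triv}]
We follow the deduction in \cite{Bo}. Applying the above remark successively, we find that the common kernel of the $\der_j$ with $j\neq i$ has transcendence degree $\geq q+1$ over $\CC$. So $\der_i$, which preserves this kernel, is not zero on it. Choose $s_i$ in it with $\der_is_i\neq0=\der_i^2s_i$. Then $\der_is_i\in A$, and the functions $g_i=s_i/\der_is_i\in B_K$ satisfy $\der_jg_i=\delta_{ij}$.

Both $[\D]$ and $J$ are $A$-multilinear, so $[\D]=E\times J$ holds on $B_K$. We have $E\neq0$, since $[\D](g_1,\dots,g_p)=1$. Up to sign, the coefficients of $dg_i\wedge\Omega$ are
$$
J(g_i,x_{j_2},\dots,x_{j_p})=E^{-1}[\D](g_i,x_{j_2},\dots,x_{j_p}),
$$
and these are polynomials. We saw in Section \ref{proofmain} that $F$ is weakly quasi-fibered and that one can take $\OF=\Omega$. The division lemma therefore gives $S_i\in B$ with $g_i-S_i\in K$, and so $\der_jS_i=\delta_{ij}$. Using the slice theorem $p$ times, we get $B=A[S_1,\dots,S_p]$. In the coordinates $(S_1,\dots,S_p,f_1,\dots,f_q)$, the element $t\in\CC^p$ adds $t_i$ to $S_i$ and fixes the $f_j$.
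\end{proof}

\section{Two examples}

The maps at the end of \cite{Bo} show what each case of Section \ref{one} requires of the fibres.

For $F=(x,xz+y^2)$ on $\CC^3$, the function $g=y/x$ is admissible. With $P=x$, the polynomial $Pg=y$ takes two values on the disconnected fibre over $(0,t)$, $t\neq0$. So the conclusion of Lemma \ref{residue} fails, and the first case breaks down.

For $F=(z,w,xw-yz)$ on $\CC^4$, the function $g=x/z$ is admissible, with $zg=x$ and $wg=y+f_3/z$. Taking $P=z$ and $Q=w$ gives $c=f_3$. This does not vanish on the line $V(P,Q)$, whose generic points have empty fibres, and the second case breaks down.

\end{document}
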